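\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\IA}{\operatorname{IA}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ec}{/\!\!/}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
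\numberwithin{equation}{section}

\begin{document}

\title{Measured Non-Linearity of Automorphism Groups of Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\Aut(F_n)$, $n\geq 3$, and $\Out(F_n)$, $n\geq 4$, are not measure subgroups of any countable linear group,
nor of any linear group over a local field.
This extends the non-linearity theorem of Formanek and Procesi from representations to arbitrary measurable cocycles.
As an application, these groups have no faithful action on a connected manifold which preserves a rigid geometric structure and a probability measure.
The proof compares the algebraic hulls of commuting actions, over all the completions of the field of coefficients.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the theorem of Formanek and Procesi \cite{FP} that $\Aut(F_n)$ is not linear for $n\geq 3$,
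seen from the point of view of measured group theory.
In this theory non-linearity is usually fragile.
The simple groups of Burger and Mozes \cite{BMo} are measure equivalent to $F_2\times F_2$,
and every countably infinite amenable group is measure equivalent to $\bbZ$ \cite{OW}.
One is led to ask whether $\Aut(F_n)$ too becomes a subgroup of a linear group, once homomorphisms are replaced by cocycles.

Here is the precise notion. We write pmp for probability measure preserving and lcsc for locally compact second countable.
A countable group $\Gamma$ is a \emph{measure subgroup} of an lcsc group $H$ if there are a pmp $\Gamma$-space $X$
and a measurable cocycle $c:\Gamma\times X\to H$ such that the action
\[ \gamma(x,h)=(\gamma x,c(\gamma,x)h) \]
on $X\times H$ has a measurable fundamental domain.
For countable $H$ this covers all subgroups of groups which are measure equivalent to $H$,
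and all discrete subgroups of lcsc groups which contain $H$ as a lattice.
Countable fields, and linear groups over them, are given the discrete topology.

\begin{theorem}[Measured non-linearity] \label{main}
Let $\Gamma$ be $\Aut(F_n)$ with $n\geq 3$, or $\Out(F_n)$ with $n\geq 4$.
Let $k$ be a countable field or a local field, of any characteristic, and let $d\geq 1$.
Then $\Gamma$ is not a measure subgroup of $\GL_d(k)$, nor of any of its closed subgroups.

The same holds for the kernel $\IA_n$ of $\Aut(F_n)\to\GL_n(\bbZ)$, $n\geq 3$, and for a certain semidirect product $F_3\rtimes F_2$.
\end{theorem}

For $\Aut(F_n)$ the range of $n$ is optimal, as $\Aut(F_2)$ is linear \cite{DFG,Kr}.
When $X$ is a point and $k$ is countable we recover \cite{FP} and, for $\IA_n$, a result of Bardakov and Mikhailov \cite{BMi}.
The closest measured result known to us is the measure equivalence rigidity of $\Out(F_n)$, due to Guirardel and Horbez \cite{GH}.
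Combined with \cite{FP} it shows that $\Out(F_n)$, $n\geq 4$, is not measure equivalent to a linear group.
It does not restrict the groups which contain $\Out(F_n)$ as a measure subgroup of infinite covolume.
Cocycles going in the opposite direction, from higher rank lattices to $\Out(F_n)$, are treated in \cite{GHL},
and measure embeddings of a mapping class group into itself in \cite{Gu}.

Theorem~\ref{main} follows from a statement about all cocycles.
Say that a cocycle $c:G\times X\to H$ over a pmp action is \emph{amenable} if there are measurable maps $\xi_m$ from $X$
to the probability densities on $H$ such that
\[ \int_X\|c(g,x)\xi_m(x)-\xi_m(gx)\|_1\,dx\longrightarrow 0 \qquad\text{for every } g\in G. \]

\begin{theorem}[Formanek-Procesi theorem for cocycles] \label{cocycle}
Let $G$ and $\Gamma$ be countable groups and let $\alpha,\beta:G\to\Gamma$ be homomorphisms with commuting images.
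Assume that some $t\in\Gamma$ satisfies
\begin{equation} \label{poison}
t\,\alpha(g)\beta(g)\,t^{-1}=\beta(g)\qquad\text{for every } g\in G.
\end{equation}

Let $k$ be a countable field or a local field.
Let $X$ be a pmp $\Gamma$-space and $c:\Gamma\times X\to\GL_d(k)$ a measurable cocycle.
Then the restriction of $c$ to $\alpha(G)$ is amenable.
\end{theorem}

The relation \eqref{poison} is the one isolated in \cite{FP}.
No integrability is required of $c$, and no ergodicity is required of $\Gamma$ or of its subgroups.
Our method also decides which wreath products with $\bbZ$ are measure subgroups of linear groups.

\begin{theorem}[Wreath products] \label{wreath}
Let $G$ be a countable group.
Then $G\wr\bbZ$ is a measure subgroup of $\GL_d(k)$, for some $d$ and some countable or local field $k$, if and only if $G$ is amenable.
\end{theorem}

For instance, Thompson's group $F$ contains $F\wr\bbZ$, so it is a measure subgroup of a linear group exactly when it is amenable.
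Note that Theorem~\ref{wreath} cannot be obtained by bounding the number of commuting non-amenable subgroups in terms of $d$:
each finite power of $F_2$ is measure equivalent to $\SL_2(\bbZ[1/m])$ for a suitable $m$.

A basic problem in the program of Gromov and Zimmer is to determine which discrete groups preserve rigid geometric structures
in the sense of \cite{Gr}, such as affine connections and pseudo-Riemannian metrics.
Strong restrictions are known for compact Lorentz manifolds, see Frances \cite{Fr}.
The next theorem holds in every dimension and for every type of rigid structure.

\begin{theorem}[Rigid geometric structures] \label{rigid}
Let $\Gamma$ be one of the groups of Theorem~\ref{main}.
Let $\Gamma$ act smoothly on a connected manifold, preserving a smooth rigid geometric structure and a Borel probability measure.
Then the action is not faithful.
In particular, $\Gamma$ does not embed in the isometry group of a compact connected pseudo-Riemannian manifold.
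\end{theorem}

The proof of Theorem~\ref{cocycle} has a local part and a global part.
In the local part the coefficients lie in a complete valued field, which we cannot assume to be locally compact.
We use Zimmer's algebraic hull \cite{Zi} in the form given to it over such fields by Bader and Furman \cite{BF},
and arguments of Bader, Duchesne and L\'ecureux \cite{BDL} on spaces of norms.
In \S\ref{s:products} we adapt the proof of cocycle super-rigidity for products in \cite{BF} to actions which need not be irreducible.
The main new point is in \S\ref{s:index}.
We attach a number to each ergodic cocycle, and show that it is strictly larger for the diagonal of $G\times G$ than for the second factor,
unless the first factor is elementary.
By \eqref{poison} and Poincar\'e recurrence the two numbers agree.
The global part, \S\ref{s:global}, shows that a cocycle which is elementary in every completion is amenable.
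It is an induction on the transcendence degree, in the spirit of \cite{GHW} and \cite{GTY}.

We have nothing to say about $\Out(F_3)$, or about mapping class groups,
to which the method of \cite{FP} is known not to apply \cite{BH}.

\section{Algebraic hulls} \label{s:hulls}

Call a field \emph{admissible} if it is algebraically closed and carries a non-trivial absolute value for which it is complete and separable.
The only archimedean one that we consider is $\bbC$ with its usual absolute value.
A local field, or a countable field with a non-trivial absolute value, embeds in an admissible field, its completed algebraic closure.
An admissible field $E$ is uncountable. Hence, if $K$ is a countable field, every embedding of a subfield of $K$ into $E$ extends to $K$.

From here to the end of \S\ref{s:index} we work over a fixed admissible field $E$.
Varieties and linear algebraic groups are identified with their $E$-points, which form Polish spaces.
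Acting groups are countable, and they act on standard measure spaces preserving the measure class.
Given a cocycle $c:S\times Y\to L$, a measurable map $\psi$ from $Y$ to an $L$-space is \emph{equivariant} if $\psi(sy)=c(s,y)\psi(y)$ a.e.

\begin{theorem}[{\cite[Theorem 5.3]{BF}, cf.\ \cite[Proposition 9.2.1]{Zi}}] \label{hull}
Let $Y$ be an ergodic $S$-space, $L$ an algebraic group and $c:S\times Y\to L$ a cocycle.
There are an algebraic subgroup $H<L$ and an equivariant map $\phi:Y\to L/H$ with the following property.
For every equivariant map $\psi$ from $Y$ to an $L$-variety, the stabilizer of $\phi(y)$ fixes $\psi(y)$ for a.e.\ $y$.
\end{theorem}

This property determines the stabilizer of $\phi(y)$ for a.e.\ $y$, and we denote it by $H_S(y)$.
The group $H$ is the \emph{hull} of $c$. It is unique up to conjugacy, it does not change when $L$ is enlarged,
and $c$ is cohomologous to a cocycle with values in $H$.
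We say that $c$ is \emph{Zariski dense} if $H=L$.
In that case an equivariant map to an $L$-variety is essentially constant, and its value is fixed by $L$.
If $Y$ is not ergodic, we define $H_S(y)$ using the ergodic component of $y$.

\begin{remark} \label{measurable}
We will make several choices separately on each ergodic component. They can all be made measurably, for the usual reason.
Exhaust $E[L]$ by finite dimensional conjugation invariant subspaces $\mathcal O_m$.
An algebraic subgroup $H$ is encoded by the subspaces $I_m(H)\subset\mathcal O_m$ of functions vanishing on it,
and this makes the algebraic subgroups into a standard Borel space.
The pairs $(e,f)$, where $e$ is an ergodic component and $f$ is the class of a measurable map from $e$ to a given Polish space,
form a standard Borel space too.
The condition that $f$ conjugates $c$ into $H$ is Borel.
So the components on which $c$ can be conjugated into a subgroup with given dimension and number of connected components form an analytic set.
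The hull is the subgroup for which this pair of numbers is lexicographically least.
Von Neumann's selection theorem now provides hulls and conjugating maps depending measurably on $e$.
The same applies to the finite extensions of Lemma~\ref{finite} and to the functions $f$ of Definition~\ref{def:bounded},
which are also witnesses to Borel conditions.
\end{remark}

\begin{lemma}[{cf.\ \cite[\S 6]{BF}}] \label{normal}
Let $c:S\times Y\to L$ be a cocycle.
\begin{enumerate}
\item If $S_0$ is normal in $S$, then $H_{S_0}(sy)=c(s,y)H_{S_0}(y)c(s,y)^{-1}$ for every $s\in S$ and a.e.\ $y$.
\item If $Y$ is ergodic and $c$ is Zariski dense, then a measurable field of algebraic subgroups with this equivariance property
is essentially constant, and its value is normal in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $s\in S$ permutes the $S_0$-ergodic components.
If $\psi$ is $S_0$-equivariant on the component of $sy$, then $c(s,\cdot)^{-1}\psi(s\,\cdot)$ is $S_0$-equivariant on the component of $y$,
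and conversely. Thus (1) follows from the defining property of $H_{S_0}$.
For (2), note that for such a field $H(y)$ each map $y\mapsto I_m(H(y))$ is an equivariant map to the Grassmannian of $\mathcal O_m$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Proposition 9.2.6]{Zi}}] \label{finite}
Let $c$ be a cocycle over an ergodic pmp $S$-space $X$, with hull $H$.
Over any ergodic finite extension of $X$ the hull is a finite index subgroup of $H$, and over some such extension it is the identity component $H^0$.
\end{lemma}

\begin{proof}
We may assume that $c$ takes values in $H$. Let $H_1<H$ be the hull over a finite extension.
The images of the fibers in $H/H_1$ give an equivariant map from $X$ to a symmetric power of $H/H_1$.
Its value is fixed by $H$, so $H/H_1$ is finite.
For the second claim take an ergodic component of the skew product $X\times H/H^0$.
\end{proof}

\section{Bounded cocycles} \label{s:bounded}

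The results of this section are variants of results of \cite{BDL}, and for local fields they go back to Furstenberg and Zimmer.
We give the proofs, since we need a specific notion of boundedness.

When $E$ is non-archimedean, all norms and seminorms are taken to be ultrametric.
Let $W=E^m$ carry its standard norm $\|\cdot\|$, the maximum norm or the Hermitian one.
Let $\cN(W)$ be the set of homothety classes of norms on $W$, with the metric
\[ d(N,N')=\log\sup N/N'+\log\sup N'/N. \]
This metric space is separable: in the non-archimedean case every norm is approximated by weighted maximum norms in suitable bases.
The group $\PGL(W)$ acts on it isometrically, and $g$ moves the standard norm by the distance
\[ \ell(g)=\log\|g\|+\log\|g^{-1}\|. \]

\begin{defn} \label{def:bounded}
A cocycle $c:S\times Y\to\PGL(W)$ is \emph{bounded} if there is a measurable function $f:Y\to[0,\infty)$ such that
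$\ell(c(s,y))\leq f(y)+f(sy)$ for every $s$ and a.e.\ $y$.
\end{defn}

This property is invariant under cohomology.
Let $L<\PGL(W)$ be an algebraic subgroup.
Then $\ell$ is comparable to the logarithm of the size of the affine coordinates on $L$.
Hence a homomorphism $\pi:L\to\PGL(U)$ satisfies $\ell\circ\pi\leq C\ell+C$.
If $\pi$ has finite kernel, then it is a finite morphism, and the reverse inequality holds as well.
So boundedness of a cocycle into $L$ does not depend on the embedding, it is preserved by homomorphisms,
and it is detected by homomorphisms with finite kernel.

\begin{lemma} \label{norms}
For a cocycle $c:S\times Y\to\PGL(W)$ the following are equivalent:
(a) $c$ is bounded, (b) there is an equivariant map $Y\to\cN(W)$, (c) there is an equivariant map $Y\to\Prob(\cN(W))$.
\end{lemma}

\begin{proof}
For $g\in\PGL(W)$, with a lift $\tilde g\in\GL(W)$, put $|gv|=|\det\tilde g|^{-1/m}\|\tilde gv\|$.
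This number is at most $e^{\ell(g)}\|v\|$. Assuming (a), the formula
\[ N_y(v)=\sup_{s\in S}e^{-f(sy)}|c(s,y)v| \]
defines a norm lying between $e^{-f(y)}\|\cdot\|$ and $e^{f(y)}\|\cdot\|$.
Its homothety class is equivariant by the cocycle identity. This proves (b), and (b) trivially implies (c).

Assume (c), with measures $\nu_y$.
Let $B_y$ be the smallest ball of integer radius $f(y)$ around the standard norm such that $\nu_y(B_y)>1/2$.
Then $c(s,y)B_y$ meets $B_{sy}$, which gives (a).
\end{proof}

By a \emph{simple} group we mean a connected simple algebraic group of adjoint type.
Its only normal algebraic subgroups are the two obvious ones.

\begin{lemma} \label{furstenberg}
Let $L$ be simple and let $c:S\times Y\to L$ be a Zariski dense cocycle over an ergodic action.
Let $U$ be a representation of $L$, and let $y\mapsto\nu_y$ be an equivariant field of probability measures on $\bbP(U)$
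which give no mass to the set of $L$-fixed points. Then $c$ is bounded.
\end{lemma}

\begin{proof}
Let $r$ be the least dimension of a subspace $U'<U$ with $\nu_y(\bbP(U'))>0$.
Two distinct such subspaces intersect in a null set, so among them there are finitely many of maximal mass.
They form an equivariant field of finite subsets of the Grassmannian.
This field is constant and fixed by $L$. As $L$ is connected, it preserves each of these subspaces. Fix one of them, $U'$.
The homomorphism $L\to\PGL(U')$ is not trivial, since $\bbP(U')$ has positive mass, so its kernel is finite.

The normalized restriction of $\nu_y$ to $\bbP(U')$ is equivariant and vanishes on proper subspaces.
Thus $r+1$ independent samples from it almost surely form a projective frame.
The group $\PGL(U')$ acts simply transitively on frames, so the frames map equivariantly to $\cN(U')$.
We conclude by Lemma~\ref{norms}.
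\end{proof}

\begin{cor} \label{extension}
Let $c:S\times X\to L$ be an unbounded cocycle over an ergodic pmp action and let $Y\to X$ be an ergodic pmp extension.
Then $c$ is unbounded over $Y$. If $L$ is simple and $c$ is Zariski dense over $X$, then it is Zariski dense over $Y$.
\end{cor}

\begin{proof}
An equivariant map on $Y$ sends the fiber measures to an equivariant field of probability measures on $X$.
The first claim thus follows from Lemma~\ref{norms}.
If the hull over $Y$ were $H\neq L$, we could realize $L/H$ as an orbit in some $\bbP(U)$, by Chevalley's theorem,
and Lemma~\ref{furstenberg} would show that $c$ is bounded over $X$.
\end{proof}

\begin{cor} \label{amenable}
A Zariski dense cocycle into a simple group $L$, over an ergodic action which is amenable in the sense of Zimmer, is bounded.
\end{cor}

\begin{proof}
Let $W$ be a non-trivial irreducible representation of $L$, and let $\Sigma$ be the space of non-zero seminorms on $W$ modulo homothety.
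Normalize them to have maximum $1$ on a basis. They then form an equicontinuous family, closed under pointwise limits,
so $\Sigma$ is a compact metrizable $L$-space.
Amenability provides an equivariant map to $\Prob(\Sigma)$.
By ergodicity there is $r$ such that the seminorms with $r$-dimensional kernel have positive mass a.e., and we condition on this set.
If $r=0$ we apply Lemma~\ref{norms}.
Otherwise the kernels give equivariant measures on the Grassmannian of $r$-planes, a subset of $\bbP(\bigwedge^rW)$ with no $L$-fixed point,
and we apply Lemma~\ref{furstenberg}.
\end{proof}

\section{Cocycles of products} \label{s:products}

An $S$-space $B$ is \emph{metrically ergodic} if every measurable equivariant map from $B$ to a separable metric space,
on which $S$ acts isometrically, is essentially constant.
Every countable group has an amenable and metrically ergodic space, for instance a Poisson boundary;
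see \cite{Ka}, \cite{GW} and \cite[Theorem 4.6]{BF}.
The product of such a space with an ergodic pmp space is ergodic \cite[Lemma 4.3]{BF}, and it is amenable.

The following is a version of \cite[Theorem 8.1]{BF}, and of an earlier theorem of Furman and Monod \cite{FM},
in which the two factors are not assumed to act ergodically.

\begin{prop} \label{product}
Let $X$ be an ergodic pmp $G_1\times G_2$-space.
Let $L$ be simple and let $c:(G_1\times G_2)\times X\to L$ be a Zariski dense cocycle.
Then either $c|_{G_1}$ is bounded, or $c$ is cohomologous to the pullback of a cocycle $G_1\times X\ec G_2\to L$.
\end{prop}

Here $X\ec G_2$ is the space of $G_2$-ergodic components. In the second case $c|_{G_2}$ is a coboundary, and in particular it is bounded.

\begin{proof}
By Lemma~\ref{normal}, the field $H_{G_2}(x)$ is a constant normal subgroup of $L$.
Suppose that it is trivial. After a change of $c$ in its cohomology class, $c|_{G_2}$ is trivial.
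The cocycle identity then gives $c(g_1g_2,x)=c(g_1,g_2x)=c(g_1,x)$, which is the second alternative.

Suppose now that $H_{G_2}(x)=L$.
Let $B$ be an amenable and metrically ergodic $G_1$-space, on which we let $G_2$ act trivially, and pull $c$ back to $B\times X$.
Let $H(b,x)$ be the field of hulls of the $G_1$-action on $B\times X$.
By Lemma~\ref{normal}(1), for a.e.\ $b$ the field $x\mapsto H(b,x)$ is $G_2$-equivariant.
Applying Lemma~\ref{normal}(2) on each $G_2$-ergodic component of $X$, we find that a.e.\ $H(b,x)$ is trivial or equal to $L$.

Let $X_e$ be a typical $G_1$-ergodic component of $X$. Then $B\times X_e$ is an ergodic amenable $G_1$-space.
Over it $c|_{G_1}$ is either a coboundary or Zariski dense, so it is bounded by Corollary~\ref{amenable}.
Embed $L$ in some $\PGL(W)$ and take an equivariant map $B\times X_e\to\cN(W)$.
View it as an equivariant map from $B$ to the space of measurable maps $X_e\to\cN(W)$.
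The latter space is separable for the metric $\int\min(d,1)$, and the action of $G_1$ on it, twisted by $c$, is isometric.
So our map does not depend on $b$. By Lemma~\ref{norms}, $c|_{G_1}$ is bounded over $X_e$.
This holds for a.e.\ $e$, so $c|_{G_1}$ is bounded.
\end{proof}

Note that the $G_1$-ergodic components over which $c|_{G_1}$ is bounded form a $G_2$-invariant set.
Hence, if $c|_{G_1}$ is unbounded, it is unbounded over almost every component.

\section{The index of a cocycle} \label{s:index}

Let $L<\GL_d(E)$ be a connected algebraic group with unipotent radical $R_u(L)$. We use the following notation.
\begin{itemize}
\item $L_j$, $j\in J$, are the simple factors of the adjoint group of $L/R_u(L)$. There are at most $d$ of them.
\item $T$ is a maximal torus of $L$, identified with its image in $L/R_u(L)$, and $\mathfrak a=X_*(T)\otimes\bbR$.
\item $\mathfrak a_j<\mathfrak a$ is the span of the coroots of the $j$-th factor,
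and $\rho_j\in\mathfrak a_j$ is half the sum of its positive coroots, for some choice of positivity.
\item $Q(\mu)=\sum_\lambda\langle\lambda,\mu\rangle^2$ for $\mu\in\mathfrak a$, where $\lambda$ runs over the weights of $T$ on $E^d$, with multiplicity.
\end{itemize}
The form $Q$ is positive definite and invariant under the Weyl group.
So the spaces $\mathfrak a_j$ are orthogonal to each other and to the subspace fixed by the Weyl group,
and the numbers $Q(\rho_j)>0$ do not depend on the choices.

\begin{defn}
Let $X$ be an ergodic pmp $S$-space and $c:S\times X\to\GL_d(E)$ a cocycle.
Using Lemma~\ref{finite}, pass to an ergodic finite extension and a cohomologous cocycle which is Zariski dense in a connected group $L$.
Let $c_j$ be its projection to $L_j$. The \emph{index} of $c$ is
\[ \ind(c)=\sum_{j\in J,\ c_j\text{ unbounded}}Q(\rho_j). \]
\end{defn}

Two ergodic finite extensions are dominated by a third one.
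So, by Lemma~\ref{finite}, Corollary~\ref{extension} and the uniqueness of the hull,
the index is well defined and does not change under ergodic finite extensions.
For a non-ergodic action we let $\ind_S(x)$ be the index over the ergodic component of $x$.
This is a finite valued function, which is measurable by Remark~\ref{measurable}.

\begin{prop} \label{additive}
Let $G_1$ and $G_2$ be two copies of a group $G$ and let $\Delta<G_1\times G_2$ be the diagonal.
Let $X$ be an ergodic pmp $G_1\times G_2$-space, and let $c$ be a Zariski dense cocycle into a connected group $L<\GL_d(E)$.
Let $J_1$ be the set of $j\in J$ for which $c_j|_{G_1}$ is unbounded. Then for a.e.\ $x$,
\[ \ind_\Delta(x)\geq\ind_{G_2}(x)+\sum_{j\in J_1}Q(\rho_j). \]
\end{prop}

\begin{proof}
Define $J_2$ in the same way as $J_1$. Each $c_j$ is Zariski dense, so $J_1\cap J_2=\emptyset$ by Proposition~\ref{product}.
We will show that
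\begin{equation} \label{two}
\ind_{G_2}(x)\leq\sum_{j\in J_2}Q(\rho_j)\qquad\text{and}\qquad\ind_\Delta(x)\geq\sum_{j\in J_1\cup J_2}Q(\rho_j).
\end{equation}

By Lemma~\ref{normal}, the hull of $G_2$ is a fixed normal subgroup of $L$. Let $N$ be its identity component.
In $L/R_u(N)$ the reductive normal subgroup $N/R_u(N)$ commutes with the unipotent radical.
Their scheme theoretic intersection is unipotent and central in a reductive group, so it is trivial.
Thus $N/R_u(N)$ is a normal subgroup of $L/R_u(L)$.
It follows that the simple factors attached to $N$ are some of the groups $L_j$, with the same numbers $Q(\rho_j)$.
Those with $j\notin J_2$ do not contribute to the index. This is the first inequality.

Let $Y$ be an ergodic finite extension of a typical $\Delta$-ergodic component of $X$, over which the hull $D<L$ of $c|_\Delta$ is connected.
Let $j\in J_1$. By Proposition~\ref{product}, $c_j$ is cohomologous to the pullback of a cocycle over the ergodic $G_1$-space $X\ec G_2$.
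That cocycle is Zariski dense and unbounded, because its pullback is.
The group $\Delta\cong G$ acts on $X\ec G_2$ as $G_1$ does, so $Y$ is an ergodic pmp extension of $X\ec G_2$.
By Corollary~\ref{extension}, $c_j|_\Delta$ is Zariski dense and unbounded over $Y$.
The same holds for $j\in J_2$, by symmetry.

Thus for every $j\in J_1\cup J_2$ the projection $D\to L_j$ is onto.
It factors through an isogeny $D_{i(j)}\to L_j$, where $D_{i(j)}$ is one of the simple factors attached to $D$.
The cocycle is unbounded in $D_{i(j)}$, as it is unbounded in $L_j$.

Choose $T$ to contain a maximal torus of $D$. The half sums of positive coroots $\rho_i^D$ of $D$ are then elements of $\mathfrak a$,
and the form $Q$ of $D$ is the restriction of that of $L$.
Let $\mu_j$ be the orthogonal projection of $\rho^D_{i(j)}$ to $\mathfrak a_j$.
Under an isogeny, every root pulls back to a positive integer multiple of a root \cite[\S 9.6]{Sp},
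and every root of $D_i$ takes a non-zero integer value on $\rho^D_i$.
Hence every root of $L_j$ has absolute value at least $1$ on $\mu_j$.
Choose the positive roots of $L_j$ so that $\mu_j$ is dominant. Then $\mu_j-\rho_j$ is dominant too.
Dominant vectors have non-negative scalar products, so $Q(\mu_j)\geq Q(\rho_j)$. By orthogonality,
\[ Q(\rho_i^D)\geq\sum_{j:\ i(j)=i}Q(\mu_j)\geq\sum_{j:\ i(j)=i}Q(\rho_j). \]
Summing over $i$ gives the second inequality in \eqref{two}.
\end{proof}

\begin{defn} \label{def:elementary}
A cocycle $c:G\times X\to\GL_d(E)$ over a pmp action is \emph{elementary} if, over some pmp extension of $X$,
there are an equivariant field of flags
\[ 0=V_0(x)\subset V_1(x)\subset\cdots\subset V_d(x)=E^d, \]
with repetitions allowed, and for each $l$ an equivariant field of homothety classes of norms on $V_l(x)/V_{l-1}(x)$.
\end{defn}

\begin{lemma} \label{elem}
Let $c:G\times X\to L$ be a cocycle into a connected group $L<\GL_d(E)$. If all the projections $c_j$ are bounded, then $c$ is elementary.
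\end{lemma}

\begin{proof}
Take a composition series of $E^d$ under $L$, and let $W$ be one of its quotients.
The unipotent radical acts trivially on $W$, and the center of $L/R_u(L)$ acts by scalars.
So $L\to\PGL(W)$ factors through $\prod L_j$, and the image of $c$ in $\PGL(W)$ is bounded. Now apply Lemma~\ref{norms}.
\end{proof}

\begin{theorem} \label{local}
Let $\Gamma$ be a countable group, $X$ a pmp $\Gamma$-space and $c:\Gamma\times X\to\GL_d(E)$ a cocycle.
\begin{enumerate}
\item If $\alpha,\beta,t$ are as in Theorem~\ref{cocycle}, then the restriction of $c$ to $\alpha(G)$ is elementary.
\item If $\Gamma=G\wr\bbZ$, then the restriction of $c$ to each coordinate copy of $G$ is elementary.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $G_1\times G_2$ act through $(g,h)\mapsto\alpha(g)\beta(h)$.
Over each ergodic component of this action, pass to a finite extension with connected hull and define $J_1$ as in Proposition~\ref{additive}.
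Let $\delta(x)=\sum_{j\in J_1}Q(\rho_j)$. The indices are not affected by finite extensions,
so $\ind_\Delta\geq\ind_{G_2}+\delta$ a.e.\ on $X$.

By \eqref{poison}, $t$ intertwines the actions of $\Delta$ and $G_2$, and
\[ c(\beta(g),tx)=c(t,\alpha(g)\beta(g)x)\,c(\alpha(g)\beta(g),x)\,c(t,x)^{-1}. \]
Thus it carries each $\Delta$-ergodic component to a $G_2$-ergodic component with a cohomologous cocycle. Therefore
\[ \ind_{G_2}(tx)=\ind_\Delta(x)\geq\ind_{G_2}(x)+\delta(x). \]
Since $t$ preserves a probability measure, the functions $\ind_{G_2}\circ\,t$ and $\ind_{G_2}$ have the same distribution.
This forces $\delta=0$, that is $J_1=\emptyset$, a.e. We conclude by Lemma~\ref{elem}.

(2) Let $G_m$, $m\in\bbZ$, be the coordinate copies of $G$, and let $t$ be the generator of $\bbZ$.
Over each ergodic component of $\bigoplus G_m$, pass to a finite extension with connected hull.
Let $M(x)$ be the set of $m$ such that $c_j|_{G_m}$ is unbounded for some $j$.
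Apply Proposition~\ref{product} to the product of $G_m$ and the sum of the other copies.
It shows that each $j$ accounts for at most one $m$, so $M(x)$ is finite.
As in (1), $M(tx)=M(x)+1$.
By Poincar\'e recurrence $M(x)$ is empty a.e., and Lemma~\ref{elem} applies.
\end{proof}

\section{From the completions to the field} \label{s:global}

The induction in this section discards small parts of the space, and this destroys the group action. So we use a looser setting.

\begin{defn}
A \emph{graphing} with labels in an lcsc group $H$ consists of
\begin{itemize}
\item a standard probability space $X$,
\item countably many measure preserving injections $\varphi_i:A_i\to X$, defined on measurable subsets of $X$,
\item measurable maps $c_i:A_i\to H$.
\end{itemize}
It is \emph{amenable} if for every $\epsilon>0$ and every finite set of indices there is a measurable map $\xi$ from $X$
to the probability densities on $H$ such that, for these indices,
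\begin{equation} \label{reiter}
\int_{A_i}\|c_i(x)\xi(x)-\xi(\varphi_ix)\|_1\,dx<\epsilon.
\end{equation}
\end{defn}

A cocycle over a pmp action is a graphing, and the two notions of amenability agree.
A \emph{restriction} of a graphing is obtained by shrinking the sets $A_i$.
A \emph{conjugate} has labels $f(\varphi_ix)^{-1}c_i(x)f(x)$, for a measurable map $f:X\to H$.
An \emph{extension} is given by a measure preserving map $Y\to X$ and measure preserving lifts of the maps $\varphi_i$ to the preimages of the sets $A_i$,
with the labels pulled back.

\begin{lemma} \label{permanence}
A graphing is amenable in each of the following cases.
\begin{enumerate}
\item A conjugate or an extension of it is amenable.
\item For every finite set of indices, amenable restrictions are obtained by discarding the other indices and removing from the remaining $A_i$ sets of arbitrarily small measure.
\item The group $H$ is amenable.
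\item The group $H$ is countable, $N$ is an amenable normal subgroup, and the image of the graphing in $H/N$ is amenable.
\end{enumerate}
Moreover, if the labels lie in a closed subgroup $H_0<H$, then amenability in $H_0$ and in $H$ are equivalent.
\end{lemma}

\begin{proof}
For (1), translate $\xi(x)$ by $f(x)$, or integrate $\xi$ over the fibers. Case (2) is clear.
In case (3) take for $\xi$ a constant Reiter function, for a compact set which contains most of the labels.

For (4), we may assume by (2) that there are finitely many indices and finitely many values of the labels.
Take $\bar\xi$ satisfying \eqref{reiter} in $H/N$, with all supports in one finite set $\Omega$, and a section $s:H/N\to H$.
Put $\xi(x)=\sum_q\bar\xi(x)(q)\,s(q)\nu$.
Here $\nu\in\Prob(N)$ is almost invariant under the finitely many elements $s(hq)^{-1}hs(q)$, where $h$ is a label and $q\in\Omega$.

For the last claim, push measures forward by the inclusion $H_0\to H$ or by an $H_0$-equivariant Borel map $H\to H_0$,
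and then convolve on the right with a fixed density.
\end{proof}

Definition~\ref{def:elementary} makes sense for a graphing with labels in $\GL_d(E)$.
Being elementary passes to restrictions, conjugates, extensions and finite direct sums.
It also passes from block triangular labels to their block diagonal part.
Indeed, the flag $V_\bullet(x)$ induces a flag on each diagonal block.
Its successive quotients are equivariant subquotients of the spaces $V_l(x)/V_{l-1}(x)$, and they carry the induced norms.

Let $K$ be a countable or local field with a discrete valuation $w$ and valuation ring $O_w$.
We denote by $\Lat_w$ the countable set of $O_w$-lattices in $K^d$.

\begin{lemma} \label{lattices}
Consider a graphing with labels in $\GL_d(K)$ which is elementary over the completed algebraic closure $E$ of $(K,w)$.
Then, for every $\epsilon>0$ and every finite set of indices, \eqref{reiter} is satisfied by a measurable map $\xi:X\to\Prob(\Lat_w)$.
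\end{lemma}

\begin{proof}
As we can integrate over fibers, we may assume that the flags and norms exist over $X$.
Choose measurably a complement $W_l(x)$ to $V_{l-1}(x)$ in $V_l(x)$, and a norm $N_{l,x}$ on it in the given class.
For $s\in\bbR^d$ define a norm on $E^d=\bigoplus W_l(x)$ by
\[ N_{x,s}\Big(\sum v_l\Big)=\max_l e^{s_l}N_{l,x}(v_l). \]
Its unit ball meets $K^d$ in a lattice.
Let $\xi_R(x)$ be the distribution of this lattice, when $s$ is uniformly distributed in the box $\prod_l[2lR,(2l+1)R]$.

Fix $i$ and $x\in A_i$. The matrix $c_i(x)$ is block triangular with respect to the decompositions at $x$ and $\varphi_ix$.
Its $l$-th diagonal block multiplies norms by a constant $e^{a_l}$.
So its block diagonal part is an isometry from $N_{x,s}$ to $N_{\varphi_ix,s-a}$.
For $s$ in the box, the remaining part has operator norm at most $Ce^{-R}$, with $C$ independent of $s$ and $R$.
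By the ultrametric inequality, $c_i(x)$ itself is an isometry once $R$ is large.
Then $\|c_i(x)\xi_R(x)-\xi_R(\varphi_ix)\|_1\leq 2\sum|a_l|/R$, and we conclude by dominated convergence.
\end{proof}

\begin{lemma} \label{localfield}
A graphing with labels in $\GL_d(k)$, $k$ a local field, which is elementary over the completed algebraic closure of $k$, is amenable.
\end{lemma}

\begin{proof}
If $k$ is non-archimedean this follows from Lemma~\ref{lattices}, as lattices have compact open stabilizers.
If $k$ is archimedean, pass to an extension over which the flags and norms exist, and replace the norms by Hermitian ones using their John ellipsoids.
Divide the space according to the type of the flag, which the maps $\varphi_i$ preserve.
On each piece the graphing is conjugate into the group of block triangular matrices whose diagonal blocks are multiples of unitary matrices.
This is a closed amenable subgroup of $\GL_d(\bbC)$, so Lemma~\ref{permanence} applies.
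\end{proof}

\begin{theorem} \label{global}
Let $K$ be a countable field. A graphing with labels in $\GL_d(K)$ which is elementary under every embedding of $K$ into an admissible field is amenable.
\end{theorem}

\begin{proof}
By Lemma~\ref{permanence}(2) we may assume that there are finitely many indices and that the labels take finitely many values.
Embeddings of subfields extend to $K$, so we may assume that $K$ is finitely generated.
It is then a finite separable extension of a purely transcendental extension $K_0$ of the prime field.
Regard $K^d$ as a vector space over $K_0$.
Under an embedding of $K_0$, the resulting graphing is conjugate to the direct sum of the images of the given one under the extensions of this embedding to $K$.
So it is elementary, and we may assume that $K=K_0$.

We argue by induction on the transcendence degree, for all $d$ and all graphings,
making the above finiteness assumption at each step. A finite field poses no problem.
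In the other cases either $K=\bbQ$ or $K=F(u)$, where $u$ is a variable and the theorem is known for $F$.
Let $\mathcal W$ be the set of $p$-adic valuations in the first case, and the set of discrete valuations which are trivial on $F$ in the second.
The labels lie in $\GL_d(O_w)$ for all $w$ outside a finite set $\mathcal S\subset\mathcal W$.

Fix $\epsilon>0$ and let $Z=\prod_{w\in\mathcal S}\Lat_w$.
Taking products of the measures of Lemma~\ref{lattices}, we obtain $\xi:X\to\Prob(Z)$ which satisfies \eqref{reiter}.
We now replace $\xi(x)$ by a single point.
Let $Y=X\times(0,\infty)^Z$, where the coordinates $\eta_z$ are independent standard exponential variables.
Lift $\varphi_i$ to $Y$ by letting $c_i(x)$ permute these coordinates.
For $y=(x,\eta)$ let $z(y)\in Z$ be the point which minimizes $\eta_z/\xi(x)(z)$.
For two probability vectors $\xi'$ and $\xi''$, the minimizers agree with probability at least
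\[ \frac{\sum_z\min(\xi'(z),\xi''(z))}{\sum_z\max(\xi'(z),\xi''(z))}\geq 1-\|\xi'-\xi''\|_1. \]
So, after removing a set of measure at most $\epsilon$ from the domain of each lift, we have $z(\varphi_iy)=c_i(y)z(y)$.
We claim that this restricted graphing is amenable.
Integrating over the fibers then gives a map on $X$ which satisfies \eqref{reiter} with $3\epsilon$, and the theorem follows.

Complete $z(y)$ by the standard lattices at the valuations outside $\mathcal S$.
We get an equivariant field of families of lattices indexed by $\mathcal W$.

If $K=\bbQ$, such a family is the same as a $\bbZ$-lattice in $\bbQ^d$. So the restricted graphing is conjugate into $\GL_d(\bbZ)$.
It is elementary over $\bbC$, hence amenable in $\GL_d(\bbC)$ by Lemma~\ref{localfield}, hence amenable in the discrete subgroup $\GL_d(\bbZ)$.

If $K=F(u)$, such a family is the same as a vector bundle on $\bbP^1_F$ with generic fiber $K^d$.
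By the theorem of Birkhoff and Grothendieck, which holds over every field \cite{HM},
the bundle is a $\GL_d(K)$-translate of $\bigoplus\mathcal O(n_l)$, for a unique sequence $n_1\geq\cdots\geq n_d$.
The maps $\varphi_i$ preserve this sequence, so we may treat each of its countably many values separately.
After a conjugation the labels lie in the automorphism group of $\bigoplus\mathcal O(n_l)$.
This group consists of block triangular matrices whose diagonal blocks have entries in $F$,
and the projection to the block diagonal part has nilpotent kernel.
Every embedding of $F$ into an admissible field extends to $K$,
so the block diagonal part of our graphing satisfies the hypothesis of the theorem over $F$.
By induction it is amenable. The claim now follows from Lemma~\ref{permanence}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cocycle}]
By Theorem~\ref{local}(1), the restriction of $c$ to $\alpha(G)$ is elementary under every embedding of a countable $k$ into an admissible field,
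and over the completed algebraic closure of a local $k$.
Apply Theorem~\ref{global} in the first case and Lemma~\ref{localfield} in the second.
\end{proof}

\section{Non-linearity} \label{s:final}

\begin{lemma} \label{subgroup}
Let $c:\Gamma\times X\to H$ be a cocycle which makes $\Gamma$ a measure subgroup of $H$.
If the restriction of $c$ to a subgroup $G<\Gamma$ is amenable, then $G$ is amenable.
\end{lemma}

\begin{proof}
The maps $\xi_m$ define probability densities on $X\times H$ which are asymptotically $G$-invariant.
A fundamental domain gives an equivariant map $X\times H\to\Gamma$.
The images of our densities are asymptotically $G$-invariant probability measures on $\Gamma$, on which $G$ acts freely.
\end{proof}

\begin{example}[\cite{FP}] \label{example}
Let $x_1,\ldots,x_n$ be a basis of $F_n$, $n\geq 3$, and let $G=\langle x_1,x_2\rangle$.
For $g\in G$ let $\alpha(g)$ be the conjugation by $g$.
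Let $\beta(g)$ send $x_3$ to $x_3g$ and fix the other basis elements, and let $t$ be the conjugation by $x_3$.
Then $\alpha$ and $\beta$ are injective homomorphisms with commuting images.
The automorphism $\beta(g)t\beta(g)^{-1}$ is the conjugation by $x_3g$, that is $t\alpha(g)$.
This gives $t^{-1}\beta(g)t=\alpha(g)\beta(g)$, which is \eqref{poison}.

These automorphisms generate a group of the form $F_3\rtimes F_2$, which is the one referred to in Theorem~\ref{main}.
If we replace $G$ by its commutator subgroup, they all lie in $\IA_n$.
Finally, $\Aut(F_n)$ embeds in $\Out(F_{n+1})$.
So each group in Theorem~\ref{main} has data $\alpha,\beta,t$ as in Theorem~\ref{cocycle}, with $\alpha(G)$ a non-abelian free group.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H<\GL_d(k)$ be closed, and suppose that a cocycle $c$ makes $\Gamma$ a measure subgroup of $H$.
Take $\alpha,\beta,t$ from Example~\ref{example}.
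By Theorem~\ref{cocycle} and Lemma~\ref{permanence}, the restriction of $c$ to $\alpha(G)$ is amenable in $H$.
By Lemma~\ref{subgroup} the free group $\alpha(G)$ is amenable, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wreath}]
Suppose that $G\wr\bbZ$ is a measure subgroup of $\GL_d(k)$.
By Theorem~\ref{local}(2), together with Theorem~\ref{global} or Lemma~\ref{localfield}, the cocycle is amenable on a coordinate copy of $G$.
So $G$ is amenable by Lemma~\ref{subgroup}.
Conversely, if $G$ is amenable then $G\wr\bbZ$ is measure equivalent to $\bbZ$ \cite{OW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
We use the following theorem of Gromov \cite[\S 1]{Gr}.
The automorphism group $I$ of a rigid geometric structure on a connected manifold $M$ is a Lie group,
and it acts freely and properly on the bundle $P$ of $r$-frames of $M$, for $r$ large enough.
The structure group $H$ of $P$ is a closed subgroup of some $\GL_d(\bbR)$.

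Suppose that $\Gamma$ embeds in $I$, and take $\alpha,\beta,t$ from Example~\ref{example}.
A Borel trivialization of $P$ gives a cocycle $\Gamma\times M\to H$ over a pmp action.
By Theorem~\ref{cocycle} and Lemma~\ref{permanence} it is amenable on $\alpha(G)$.
Hence $P$ carries asymptotically $\alpha(G)$-invariant probability measures.
As the action of $I$ on $P$ is free and proper, there is an equivariant Borel map from $P$ to the discrete group $I/I^0$.
It follows that the image of $\alpha(G)$ in $I/I^0$ is amenable.
So $N=\alpha(G)\cap I^0$ is a non-trivial normal subgroup of a non-abelian free group, and it is itself non-abelian and free.

On the other hand, Formanek and Procesi \cite{FP} show that under \eqref{poison} the image of $\alpha(G)$ in any linear representation of $\Gamma$ is virtually solvable.
Apply this to the adjoint representation of $I$. Its kernel in $I^0$ is abelian, so $N$ is virtually solvable.
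This is a contradiction.
\end{proof}

\end{document}
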